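# Inserting Two Vertices into a Planar Graph Is NP-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the vertex insertion problem, we are given a planar graph $H$ and some new vertices with their incident edges. The task is to draw the resulting graph with as few crossings as possible while keeping $H$ itself crossing-free. It has been known since 2009 that one vertex can be inserted optimally in polynomial time, whether or not the embedding of $H$ is prescribed. The complexity of inserting any larger constant number of vertices has remained open.

We show that the problem is NP-complete for every constant number $k\ge 2$ of new vertices, with or without a prescribed embedding. This holds even if $H$ is 3-connected and cubic, and also if $H$ is 3-connected and has bounded pathwidth. Our construction also shows that multiple edge insertion is NP-complete when the new edges form just two stars. The proof rests on a linear ordering problem which describes exactly how the edges of two stars can be interleaved.

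## 1 Introduction

Minimizing the number of edge crossings is a central task in graph drawing. The task is NP-hard [10], even for graphs that are one edge away from being planar [1]. A successful way of coping with this is to draw a large planar subgraph without crossings and then *insert* the remaining vertices and edges as cheaply as possible. Insertion yields approximation algorithms for the crossing number [3, 5], and repeated vertex insertion drives some of the strongest heuristics [6, 7].

It is therefore important to know which structures can be inserted optimally in polynomial time. Gutwenger, Mutzel and Weiskircher [11] showed that one edge can, even if one optimizes over all embeddings of the planar graph. Chimani, Gutwenger, Mutzel and Wolf [2] proved the same for one vertex of arbitrary degree. Their algorithm also handles any set of new edges with a common endpoint, and for some time these were the only insertion problems known to be in P [3]. Inserting an arbitrary set of edges is NP-hard [17].

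The two natural cases between these extremes are a constant number of edges and a constant number of vertices. Chimani and Hliněný [4] gave a linear-time algorithm for the former when the planar graph is biconnected, or is connected and has a prescribed embedding. In this article, we settle the latter.

**Problem Statement and Related Work.** For a fixed integer $k$, we consider the following problem.

> **$k$-Vertex Insertion ($k$-VI)**
>
> **Input:** A graph $G$, a set $X$ of $k$ vertices such that $H=G-X$ is connected and planar, and an integer $\kappa$.
>
> **Question:** Does $G$ have a drawing with at most $\kappa$ crossings in which no two edges of $H$ cross?

In **Rigid $k$-VI**, the input also contains a planar drawing of $H$, which the drawing of $G$ must extend. Both variants are polynomial-time solvable for $k=1$ [2]. To the best of our knowledge, neither a polynomial-time algorithm nor a hardness proof was known for either variant and any constant $k\ge 2$.

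The existing lower bounds do not apply here. Ziegler's result [17] places no bound on the number of vertices needed to cover the new edges. The result of Cabello and Mohar [1] concerns drawings in which the planar subgraph may cross itself; the corresponding insertion problem is solvable in linear time [11].

Several neighboring problems are tractable. Rigid $k$-VI is a special case of computing the partially predrawn crossing number, and is thus fixed-parameter tractable in $\kappa$ [12]. Whether a connected partial 1-planar drawing can be extended by a constant number of vertices is decidable in polynomial time [8]. One can also split a vertex of a drawing into a constant number of copies with the fewest crossings in polynomial time [14]. In that setting each neighbor is free to choose its copy, whereas our neighborhoods are prescribed.

**Contribution and Overview.** We prove that $k$-VI and Rigid $k$-VI are NP-complete for every $k\ge2$, even for very restricted graphs $H$ (Theorem 10). Together with [2], this determines the complexity of both problems for all $k$. A reduction for $k=2$ faces two obstacles.

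1. Each of the two new stars is easy on its own: once one is drawn, the other can be added optimally by breadth-first search. All hardness must come from coordinating the two.
2. Every new edge ends at one of two points. The edges leaving one gadget must therefore travel past other gadgets, which makes it difficult to keep gadgets independent.

We overcome both by letting all groups of new edges interact, in a way that is described by an exact formula.

**The Ordering Problem (Section 3).** Picture one new vertex above $H$ and the other below it. The new edges will form *cables* running from the top to the bottom, and each cable changes its thickness once, at the place where it is attached to $H$. If cables do not cross, then the cost of a drawing is determined by their left-to-right order. We formalize this as Two-Weight Ordering, and show that allowing negative thicknesses does not make that problem harder.

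**Blocks, Layers and Probes (Section 4).** With negative numbers available, we prove that Two-Weight Ordering is strongly NP-hard. Each variable is represented by a block of items whose internal order is free. Each clause is represented by a single item, which attains its best possible cost only inside the block of a variable that satisfies it.

**The Reduction (Section 5) and Cubic Graphs (Section 6).** We realize the ordering problem in a ring of wheels. An averaging argument shows that every drawing within the budget contains non-crossing representatives of the cables, and hence yields a cheap order. Finally, we eliminate the vertices of large degree from $H$.

## 2 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $[n]_0=[n]\cup\{0\}$. All graphs are simple. In a *drawing*, vertices are distinct points and edges are simple arcs whose interiors avoid the vertices. The interiors of two edges meet in finitely many points, each of which is a transversal *crossing*, and no three edges cross in one point. We draw on the sphere, which for our problems is equivalent to drawing in the plane.

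We call the vertices and edges outside $H$ *new*. A drawing witnessing a YES-instance is a *solution*. We use the following classical results.

- **Whitney's theorem** (see [13]). Any two crossing-free drawings of a 3-connected planar graph differ by a homeomorphism of the sphere. In particular, $k$-VI and Rigid $k$-VI coincide when $H$ is 3-connected.
- **Steinitz's theorem** (see [13]). The 3-connected planar graphs are exactly the graphs of three-dimensional convex polytopes.
- **Monotone SAT is NP-complete** (see [9, problem LO2]). This is satisfiability of CNF formulas in which each clause has only positive or only negative literals.

Both insertion problems belong to NP. Indeed, we can place the new vertices in one face and route every new edge along a simple path of the dual graph, so that any two new edges cross at most once per face. This gives $\mathcal O(|E(G)|^3)$ crossings. Hence a YES-instance has a solution with polynomially many crossings, and its planarization serves as a certificate.

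## 3 Initial Setup

This section introduces the intermediate problem of our reduction and brings it into a convenient form.

Consider $N$ *items* numbered $1,\dots,N$. Item $j$ has a *size* $c_j$, an *upper weight* $a_j$ and a *lower weight* $b_j$. For distinct items $i,j$ and a linear order $\prec$ on $[N]$, we set

$$
w(i,j)=\begin{cases}a_j&\text{if } i<j,\\ b_j&\text{if } i>j,\end{cases}
\qquad\qquad
\operatorname{cost}(\prec)=\sum_{i\prec j}c_i\,w(i,j).
$$

The sum ranges over all pairs with $i\prec j$. Note that two orders are involved: the numbering $<$ is part of the input, while $\prec$ is to be chosen.

> **Two-Weight Ordering**
>
> **Input:** Integers $c_j\ge 0$, $a_j$ and $b_j$ for each $j\in[N]$, where $N\ge2$, and an integer $Q$. All numbers are encoded in unary.
>
> **Question:** Is there a linear order $\prec$ on $[N]$ with $\operatorname{cost}(\prec)\le Q$?

An instance is *proper* if all sizes and weights are positive and $Q\ge0$. We make an arbitrary instance proper in two steps.

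**Step 1.** Let $E=\sum_{i\ne j}|w(i,j)|$. Replace every size $c_i$ by $(2E+1)c_i+1$, and replace $Q$ by $(2E+1)Q+E$. All sizes are now positive.

An order that had cost $q$ now has cost between $(2E+1)q-E$ and $(2E+1)q+E$. Since $q$ is an integer, the order meets the new bound if and only if it met the old one.

**Step 2.** Let $\lambda=1+\max_j\max(|a_j|,|b_j|)$. Using the sizes from Step 1, add $\lambda c_j$ to both $a_j$ and $b_j$ for every $j$. All weights are now positive.

The contribution of a pair $\{i,j\}$ grows by $\lambda c_ic_j$, no matter which of the two items comes first. Adding $\lambda\sum_{i<j}c_ic_j$ to $Q$ thus yields an equivalent instance. If the resulting bound is negative, we replace it by $0$. This does not change the answer, because every order now has positive cost.

Both steps keep all numbers polynomially bounded, and so we obtain:

**Lemma 1.** *Every instance of Two-Weight Ordering can be transformed in polynomial time into an equivalent proper instance.*

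## 4 Blocks, Layers and Probes

We now reduce Monotone SAT to Two-Weight Ordering. Let $\varphi$ be a monotone formula with variables $x_1,\dots,x_p$ and $m\ge1$ non-empty clauses. For $t\in[m]$, let $C_t\subseteq[p]$ contain the indices of the variables of clause $t$. Set $\varepsilon_t=1$ if the literals of this clause are positive and $\varepsilon_t=-1$ otherwise. We abbreviate $\bar t=m+1-t$, so that $t,\bar t\in[m]$.

**The Items.** For each $h\in[3p]$ and $s\in[m]_0$ we create a *regular item* $(h,s)$, which belongs to *block* $h$ and to *layer* $s$. Block $3v-1$ will represent the variable $x_v$. For each clause $t$ we create one further item, the *probe* $\pi_t$. The items are numbered in the sequence

$$
\text{layer }0,\quad \pi_1,\quad \text{layer }1,\quad \pi_2,\quad\dots,\quad \pi_m,\quad \text{layer }m,
$$

with an arbitrary numbering inside each layer. Thus $(h,s)$ has a smaller number than $\pi_t$ if and only if $s<t$.

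**The Sizes.** Probes have size $0$. Regular items have size close to $3$, and the deviations encode the clauses. For $h\in[3p]_0$ and $t\in[m+1]_0$, define

$$
z_t(h)=\begin{cases}\varepsilon_t&\text{if } t\in[m] \text{ and } h\in\{3v-2,\,3v-1\}\text{ for some }v\in C_t,\\ 0&\text{otherwise.}\end{cases}
$$

The size of $(h,s)$ is

$$
c(h,s)=3+\bigl(z_{s+1}(h)-z_{s+1}(h-1)\bigr)-\bigl(z_s(h)-z_s(h-1)\bigr).
$$

**Observation 2.** *Every regular item has size between $1$ and $5$. For $h\in[3p]_0$ and $t\in[m]$, the items of the first $h$ blocks have total size $3ht+z_t(h)$ in the layers $s<t$, and total size $3h\bar t-z_t(h)$ in the layers $s\ge t$.*

*Proof.* No function $z_t$ takes both of the values $1$ and $-1$. Hence each of the two differences in the definition of $c(h,s)$ lies in $\{-1,0,1\}$, which gives the first statement.

Since $z_t(0)=0$ for all $t$, summing over the first $h$ blocks gives total size $3h+z_{s+1}(h)-z_s(h)$ in layer $s$. The second statement follows by summing over the layers and using $z_0=z_{m+1}=0$. ∎

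In particular, the total size of all items is $S=9p(m+1)$.

**The Weights.** Let $M=m^2S+1$. Both weights of the regular item $(h,s)$ equal $-M\,h\,c(h,s)$. The probe $\pi_t$ has upper weight $-\varepsilon_t\bar t$ and lower weight $\varepsilon_t t$.

For a set $P$ of regular items, we define its *gain* for clause $t$ as

$$
g_t(P)=\varepsilon_t\Bigl(\bar t\sum_{(h,s)\in P,\ s<t}c(h,s)\;-\;t\sum_{(h,s)\in P,\ s\ge t}c(h,s)\Bigr).
$$

Let $h_i$ denote the block of a regular item $i$. We complete the instance by setting

$$
Q_0=-M\sum_{\{i,j\}}\max(h_i,h_j)\,c_ic_j,\qquad
\theta_t=3t\bar t+m+1,\qquad
Q=Q_0-\sum_{t\in[m]}\theta_t,
$$

where the first sum ranges over the unordered pairs of distinct regular items. All numbers are polynomially bounded in $p$ and $m$.

Call an order $\prec$ *sorted* if $i\prec j$ holds for all regular items $i,j$ with $h_i<h_j$. Given an order, we write $P_t$ for the set of regular items that precede $\pi_t$. The next lemma is an instance of the exchange argument behind Smith's ratio rule in scheduling [16].

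**Lemma 3.** *A sorted order has cost $Q_0-\sum_t g_t(P_t)$. Every other order has cost greater than $Q$.*

*Proof.* A pair whose first item is a probe contributes nothing, since probes have size $0$. The pairs consisting of a regular item followed by $\pi_t$ contribute $-g_t(P_t)$ in total.

A pair $i\prec j$ of regular items contributes $-Mh_jc_ic_j$. This equals the corresponding term of $Q_0$ if $h_i\le h_j$, and exceeds it by at least $M$ otherwise. The first statement follows. Moreover, $g_t(P)\le mS$ for every set $P$. Hence an order that is not sorted costs at least $Q_0+M-m^2S>Q$. ∎

It remains to determine where a probe gains the most. We say that clause $t$ *favors* the items in the layers $s<t$ if $\varepsilon_t=1$, and the items in the layers $s\ge t$ if $\varepsilon_t=-1$.

**Lemma 4.** *Let $t\in[m]$ and $h\in[3p]$. Let $P$ consist of the first $h-1$ blocks and a subset $Y$ of block $h$. Then $g_t(P)\le\theta_t$. Equality holds if and only if $h=3v-1$ for some $v\in C_t$ and $Y$ consists of exactly those items of block $h$ that clause $t$ favors.*

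*Proof.* The function $g_t$ is additive. Each favored item contributes a positive amount, and each other item a negative amount. For fixed $h$, the gain is therefore maximized exactly when $Y$ is the set of favored items of block $h$.

We compute this maximum using Observation 2. If $\varepsilon_t=1$, it equals

$$
\bar t\bigl(3ht+z_t(h)\bigr)-t\bigl(3(h-1)\bar t-z_t(h-1)\bigr)=3t\bar t+\bar t\,z_t(h)+t\,z_t(h-1).
$$

If $\varepsilon_t=-1$, it equals

$$
t\bigl(3h\bar t-z_t(h)\bigr)-\bar t\bigl(3(h-1)t+z_t(h-1)\bigr)=3t\bar t-t\,z_t(h)-\bar t\,z_t(h-1).
$$

In both cases the value is at most $3t\bar t+t+\bar t=\theta_t$, with equality if and only if $z_t(h-1)=z_t(h)=\varepsilon_t$. Since $z_t$ vanishes on the multiples of $3$, this happens precisely when $h=3v-1$ for some $v\in C_t$. ∎

We are now ready to prove the hardness of the ordering problem.

**Proposition 5.** *Two-Weight Ordering is NP-hard, even on proper instances.*

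*Proof.* By Lemma 1, it suffices to show that $\varphi$ is satisfiable if and only if the instance above has an order of cost at most $Q$.

Given a satisfying assignment, list the blocks in increasing order. Inside block $3v-1$, list the layers in increasing order if $x_v$ is true and in decreasing order if $x_v$ is false. The remaining blocks get arbitrary internal orders. For each clause $t$, choose $v\in C_t$ such that the value of $x_v$ satisfies the clause. The items of block $3v-1$ favored by clause $t$ form an initial segment of that block, and we insert $\pi_t$ right after them. By Lemma 4 we have $g_t(P_t)=\theta_t$ for all $t$. By Lemma 3 the order has cost $Q$.

Conversely, let $\prec$ have cost at most $Q$. By Lemma 3 it is sorted and satisfies $\sum_tg_t(P_t)\ge\sum_t\theta_t$. Since it is sorted, Lemma 4 applies to every set $P_t$, and so $g_t(P_t)=\theta_t$ for all $t$. We set $x_v$ to true if and only if $(3v-1,0)\prec(3v-1,m)$.

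Consider a clause $t$. By Lemma 4 there is some $v\in C_t$ such that the items of block $3v-1$ preceding $\pi_t$ are exactly the favored ones.

- If $\varepsilon_t=1$, then layer $0$ is favored and layer $m$ is not. Hence $(3v-1,0)\prec\pi_t\prec(3v-1,m)$, and $x_v$ is true.
- If $\varepsilon_t=-1$, then layer $m$ is favored and layer $0$ is not. Hence $(3v-1,m)\prec\pi_t\prec(3v-1,0)$, and $x_v$ is false.

In both cases the clause is satisfied. ∎

## 5 The Reduction to Vertex Insertion

Throughout this section, we fix a proper instance of Two-Weight Ordering with items $1,\dots,N$ and bound $Q$. We define

$$
\Lambda=\sum_{i\ne j}w(i,j),\qquad K=2\Lambda+1,\qquad W=K(Q+1),\qquad Z=W(\Lambda+1),
$$

where the sum ranges over ordered pairs. The crossing budget is

$$
\kappa=W^2\Lambda+W(2\Lambda+KQ).
$$

Since $2\Lambda+KQ=W-1$, we have

$$
\kappa<W^2\Lambda+W^2=WZ. \tag{1}
$$

### 5.1 Wheels and Poles

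For each $i\in[N]_0$, the graph $H$ contains a wheel with hub $u_i$. Its rim consists of four disjoint paths, called its *sides*, which are joined into a cycle by four *corner edges*. In cyclic order, the sides are the upper side $U_i$, the right side $R_i$, the lower side $D_i$ and the left side $L_i$. Their numbers of vertices are as follows.

| | $U_i$ | $D_i$ | $L_i$ | $R_i$ |
|---|---|---|---|---|
| $i\in[N]$ | $Wa_i$ | $Wb_i$ | $W$ | $W+Kc_i$ |
| $i=0$ | $Z$ | $Z$ | $Z$ | $Z$ |

In particular, every side has at least $W\ge 3$ vertices.

We arrange the wheels one below another in a ring, taking indices modulo $N+1$. For each $i$, we join the bottommost vertex of $L_i$ to the topmost vertex of $L_{i+1}$, and do the same for $R_i$ and $R_{i+1}$. The left sides now form a cycle, and so do the right sides. These two cycles bound an annulus containing all wheels.

In the two discs outside the annulus we place the *poles* $\ell$ and $r$. The pole $\ell$ is adjacent to all vertices of the left cycle, and $r$ is adjacent to all vertices of the right cycle. This completes $H$ together with a planar drawing. We denote by $f_i$ the face between wheel $i$ and wheel $i+1$; see Figure 1.

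```
                 face f_{i-1}
             +------ U_i ------+
             |        ‖        |
     ℓ ==== L_i ==== u_i ==== R_i ==== r
             |        ‖        |
             +------ D_i ------+
                   face f_i
```

*Figure 1. Wheel $i$. A double line stands for one edge to each vertex of a side. The single lines are the four corner edges.*

We obtain $G$ from $H$ by adding two new vertices $A$ and $B$:

- $A$ is adjacent to all vertices of $D_0$ and of $U_1,\dots,U_N$;
- $B$ is adjacent to all vertices of $U_0$ and of $D_1,\dots,D_N$.

As the input numbers are unary, the construction takes polynomial time and $\kappa$ is polynomially bounded.

**Lemma 6.** *The planar graph $H$ is 3-connected and has pathwidth at most $8$. Every neighbor of $A$ or $B$ has degree $3$ in $H$.*

*Proof.* The graph $H$ is the union of the $N+1$ wheels with hubs $u_i$ and the two wheels with hubs $\ell$ and $r$. Each of the former shares at least three vertices with each of the latter. Wheels are 3-connected, and so is the union of two 3-connected graphs with at least three common vertices. Hence $H$ is 3-connected.

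To build a path decomposition, put $\ell$, $r$ and the topmost vertices of $L_0$ and $R_0$ into every bag. Process the wheels in the order $0,\dots,N$. While processing wheel $i$, keep in the bag its hub and one current vertex on each of the left and right cycles.

The current vertices start at the tops of $L_i$ and $R_i$. We traverse $U_i$, advance the current vertices to the bottoms of $L_i$ and $R_i$, traverse $D_i$, and then advance to the next wheel. Each of these actions needs at most two further vertices in the bag at a time. Thus every bag has at most nine vertices.

Finally, a vertex of $U_i$ or $D_i$ is adjacent in $H$ only to $u_i$ and to its two neighbors on the rim. ∎

### 5.2 From Orders to Drawings

**Lemma 7.** *If some order $\prec$ has cost at most $Q$, then the planar drawing of $H$ extends to a drawing of $G$ with at most $\kappa$ crossings. In this drawing, the edges from $A$ to $D_0$ and from $B$ to $U_0$ are uncrossed.*

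*Proof.* Place $A$ in $f_0$ and $B$ in $f_N$. For $j\in[N]$, let *cable* $j$ consist of the edges from $A$ to $U_j$ and the edges from $D_j$ to $B$. The former will pass through the wheels $1,\dots,j-1$, and the latter through the wheels $j+1,\dots,N$. Hence exactly $W\cdot w(i,j)$ edges of cable $j$ pass through wheel $i\in[N]\setminus\{j\}$.

If $j\prec i$, these edges enter wheel $i$ through its upper left corner edge, cross the spokes from $u_i$ to $L_i$, and leave through the lower left corner edge. If $i\prec j$, they take the symmetric route on the right. On each side of $u_i$, we draw the passing edges in parallel and arrange the cables from left to right according to $\prec$.

Along the top of wheel $i$, we now see from left to right the cables $j\prec i$, then the vertices of $U_i$ at which cable $i$ arrives, and then the cables $j\succ i$. So all cables appear in the order $\prec$. The same holds along the bottom of wheel $i$, with $D_i$ in place of $U_i$.

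Consequently, for $i\in[N-1]$ the cables have the same order and the same thicknesses at the top and at the bottom of $f_i$. We connect them inside $f_i$ without crossings. Inside $f_0$, all edges lead from $A$ to distinct points of the boundary, so they can be drawn without crossings. This includes the edges to $D_0$. The face $f_N$ is symmetric.

An edge passing through wheel $i$ has $W+2$ crossings there if it passes on the left, and $W+2+Kc_i$ crossings if it passes on the right. The total number of crossings is therefore

$$
W(W+2)\Lambda+WK\operatorname{cost}(\prec)\le W^2\Lambda+W(2\Lambda+KQ)=\kappa.\qquad ∎
$$

### 5.3 From Drawings to Orders

For the converse, we must deal with arbitrary drawings. In these, $A$ and $B$ may lie anywhere, and the edges of a cable may take different routes. As is common in crossing number reductions (see, e.g., [1, 10]), we treat many parallel paths as a single edge of large weight.

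**Lemma 8.** *If the planar drawing of $H$ extends to a drawing of $G$ with at most $\kappa$ crossings, then some order has cost at most $Q$.*

*Proof.* Fix such a drawing. Every vertex on the rim of wheel $i$ has exactly one neighbor in $\{\ell,r,A,B\}$, and this neighbor depends only on the side containing the vertex. The *bundle* of a side of wheel $i$ consists of the paths of length two that lead from $u_i$ through a vertex of the side to that neighbor. A bundle thus has as many paths as its side has vertices. All paths in all bundles are pairwise edge-disjoint and have distinct middle vertices.

We will select one *representative* path from each bundle. We give a crossing between the representatives of two distinct bundles $\mathcal B$ and $\mathcal B'$ the weight $|\mathcal B|\cdot|\mathcal B'|$, and let $\omega$ be the total weight of these crossings.

**Claim 8.1.** *The representatives can be selected so that $\omega\le\kappa$.*

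*Proof of the Claim.* Select them independently and uniformly at random. A crossing between a path of $\mathcal B$ and a path of $\mathcal B'\neq\mathcal B$ is counted with probability $1/(|\mathcal B||\mathcal B'|)$, so its expected contribution to $\omega$ is $1$. The expectation of $\omega$ is therefore at most $\kappa$. ◁

Fix such a selection. For $i\in[N]_0$, the representatives for $L_i$ and $R_i$ form a path $\sigma_i$ from $\ell$ through $u_i$ to $r$. These paths lie in $H$ and are internally disjoint. They cut the sphere into open discs $\Delta_0,\dots,\Delta_N$, where $\Delta_i$ is bounded by $\sigma_i$ and $\sigma_{i+1}$ and contains the vertices of $D_i$ and $U_{i+1}$.

For $j\in[N]$, the representatives for $U_j$ and $D_j$ form a curve $\gamma_j$ from $A$ through $u_j$ to $B$.

**Claim 8.2.** *We have $A\in\Delta_0$ and $B\in\Delta_N$. No curve $\gamma_j$ meets $\sigma_0$.*

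*Proof of the Claim.* The four bundles of wheel $0$ have size $Z$, and every bundle has size at least $W$. By (1), no representative of wheel $0$ crosses another representative. In particular, no $\gamma_j$ meets $\sigma_0$.

The representative for $D_0$ contains an edge from a vertex in $\Delta_0$ to $A$. This edge meets no path $\sigma_i$, and so $A\in\Delta_0$. In the same way, the representative for $U_0$ shows that $B\in\Delta_N$. ◁

**Claim 8.3.** *Each curve $\gamma_j$ meets each of $\sigma_1,\dots,\sigma_N$ exactly once, and it does so in this order. Distinct curves $\gamma_j$ meet only in $A$ and $B$.*

*Proof of the Claim.* If $1\le i<j$, then the cycle $\sigma_0\cup\sigma_i$ separates $A$ from $u_j$. By Claim 8.2, the representative for $U_j$ must cross $\sigma_i$. Likewise, if $j<i\le N$, then the representative for $D_j$ must cross $\sigma_i$.

For each ordered pair of distinct $i,j\in[N]$, mark one such crossing. It involves a bundle of size $W\cdot w(i,j)$ and a bundle of size at least $W$. Hence the marked crossings have total weight at least $W^2\Lambda$. Any further crossing between distinct representatives would add at least $W^2$ to $\omega$, contradicting (1).

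Thus distinct curves $\gamma_j$ do not cross. Moreover, $\gamma_j$ meets $\sigma_j$ only in $u_j$, and it meets $\sigma_i$ for $i\ne j$ only in the marked crossing. As $\gamma_j$ leads from $\Delta_0$ to $\Delta_N$ while avoiding $\sigma_0$, it meets these paths in the stated order. ◁

Let $i\in[N-1]$. By Claim 8.3, the curves $\gamma_1,\dots,\gamma_N$ traverse the disc $\Delta_i$ from $\sigma_i$ to $\sigma_{i+1}$ without meeting each other. By the Jordan curve theorem, they meet $\sigma_i$ and $\sigma_{i+1}$ in the same order when both paths are read from $\ell$ to $r$. All of $\sigma_1,\dots,\sigma_N$ therefore induce the same linear order on $[N]$, which we call $\prec$.

Since $\gamma_i$ meets $\sigma_i$ in $u_i$, the curve $\gamma_j$ crosses the representative for $R_i$ if $i\prec j$, and the representative for $L_i$ if $j\prec i$. This gives

$$
\omega=\sum_{i\prec j}W\,w(i,j)\,(W+Kc_i)+\sum_{j\prec i}W\,w(i,j)\,W=W^2\Lambda+WK\operatorname{cost}(\prec).
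$$

By Claim 8.1 and (1), we obtain $K\operatorname{cost}(\prec)<W=K(Q+1)$. Hence $\operatorname{cost}(\prec)\le Q$. ∎

## 6 Handling Cubic Graphs

It remains to remove the vertices of large degree from $H$. We replace each of them by so many nested cycles that one cycle must remain uncrossed. Pelsmajer, Schaefer and Štefankovič [15] used a replacement of this kind for the crossing number of cubic graphs.

**Lemma 9.** *Let $(G,\{A,B\},\kappa)$ be the instance from Section 5. In polynomial time, one can construct an equivalent instance $(G',\{A,B\},\kappa)$ of 2-VI in which $H'=G'-\{A,B\}$ is 3-connected and cubic.*

*Proof.* We use two operations on a 3-connected plane graph.

*Truncating* a vertex of degree $d$ replaces it by a facial cycle of length $d$, with one of its former edges attached to each vertex of the cycle. This corresponds to cutting off a vertex of a polytope. By Steinitz's theorem, it preserves planarity and 3-connectivity.

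*Filling* a facial cycle subdivides each of its edges once and joins the subdivision vertices to a new center inside the face. This preserves planarity. To see that it preserves 3-connectivity, delete any two vertices of the resulting graph.

- The surviving old vertices remain connected, because deleting a subdivision vertex amounts to deleting an old edge.
- The center has at least three paths to old vertices which share only the center. If it survives, so does one of these paths.
- A surviving subdivision vertex retains one of its three neighbors, which is an old vertex or the center.

Now let $v$ be a vertex of degree $d\ge4$ in $H$. Truncate $v$ to obtain a cycle $O_1$. For $q=1,\dots,\kappa$, fill $O_q$ and truncate the new center to obtain a cycle $O_{q+1}$. We keep the name $O_q$ for the subdivided cycle, and we call these $\kappa+1$ nested cycles, together with the edges between them, the *web* of $v$.

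Each former edge of $v$ continues as a *radial path*: on reaching a cycle, this path moves clockwise to the next subdivision vertex and from there inward to the next cycle. The $d$ radial paths are vertex-disjoint.

Let $H'$ be obtained by replacing every vertex of degree at least $4$ in $H$ by its web. Then $H'$ is planar, 3-connected and cubic, and it has polynomial size. By Lemma 6 no neighbor of $A$ or $B$ has been replaced. We obtain $G'$ by adding $A$ and $B$ with their original neighborhoods.

A solution for $G$ yields a solution for $G'$: draw each web in a disc around its vertex that is small enough to avoid all new edges.

Conversely, consider a solution for $G'$. Each crossing involves at most one edge of $H'$, so every web contains an uncrossed cycle $O_q$. Choose one such cycle per web. By Whitney's theorem, it bounds a closed disc whose intersection with $H'$ consists of $O_q,\dots,O_{\kappa+1}$ and the edges between them. These discs are pairwise disjoint. Every new edge has an endpoint outside all discs and does not meet their boundaries, so it avoids the discs altogether.

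In each web, prolong the former edges of $v$ along their radial paths until they reach the chosen disc. Delete the rest of the web, and contract the disc to a point representing $v$. The result is a drawing of $G$ with at most $\kappa$ crossings in which no two edges of $H$ cross. ∎

We can now assemble our main result.

**Theorem 10.** *For every fixed $k\ge2$, both $k$-Vertex Insertion and Rigid $k$-Vertex Insertion are NP-complete. This holds even if $H$ is 3-connected and has pathwidth at most $8$, and it also holds if $H$ is 3-connected and cubic.*

*Proof.* Membership in NP was shown in Section 2. Proposition 5 and Lemmas 6–8 show that Rigid 2-VI is NP-hard when $H$ is 3-connected and has pathwidth at most $8$. By Whitney's theorem, the same holds for 2-VI. Lemma 9, together with Whitney's theorem, gives the cubic case of both problems.

For $k>2$, we add $k-2$ new vertices of degree one, which can always be drawn without crossings. ∎

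The same construction settles two related cases. In *multiple edge insertion*, the input is a planar graph, a set $F$ of new edges between its vertices, and a budget $\kappa$. The question is whether $F$ can be added to a planar drawing of the graph with at most $\kappa$ crossings. Recall that this is polynomial-time solvable when $F$ is a star [2, 3].

**Corollary 11.**

1. *Multiple edge insertion is NP-complete, with or without a prescribed drawing, even if the planar graph is 3-connected and $F$ consists of two vertex-disjoint stars.*
2. *Rigid 2-VI is NP-complete even if $H$ has treewidth $2$. In particular, computing the partially predrawn crossing number is NP-hard when the predrawn graph is connected, crossing-free and of treewidth $2$, and only two vertices with their incident edges are missing.*

*Proof.* Membership in NP follows as in Section 2.

For the first statement, obtain $H^+$ from $H$ by adding $A$ with three of its edges to $D_0$, and $B$ with three of its edges to $U_0$. The graph $H^+$ is planar and 3-connected, and $F=E(G)\setminus E(H^+)$ consists of two vertex-disjoint stars. In the drawing from Lemma 7, no two edges of $H^+$ cross. Conversely, if $H^+$ is crossing-free in a drawing of $G$, then so is $H$, and Lemma 8 applies by Whitney's theorem.

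For the second statement, delete from $H$ and $G$ all edges of $H$ that lie in no bundle, and prescribe the inherited drawing. The remaining planar graph arises from $K_{2,N+1}$ by replacing edges with parallel paths and attaching leaves. It is therefore connected and has treewidth $2$. Lemma 7 remains valid because deleting edges creates no crossings. Lemma 8 remains valid because its proof uses only the bundles and the prescribed drawing. ∎

## 7 Concluding Remarks

Unless P = NP, one is the largest number of vertices that can be inserted optimally into a planar graph in polynomial time. The difficulty comes neither from choosing an embedding nor from placing the new vertices. In the instances of Section 5 the embedding is unique, and it is always safe to put $A$ into $f_0$ and $B$ into $f_N$. What is hard is deciding how the edges of the two stars should be interleaved.

Several questions remain. Our reduction needs both new vertices to have large degree, so it leaves open whether one vertex together with a constant number of further edges can be inserted in polynomial time. We also do not know whether 2-VI admits a polynomial-time approximation scheme. Finally, our hard instances have bounded degree or bounded pathwidth in $H$, and it would be interesting to determine the complexity when both are bounded at once.
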